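\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sind}{\text{\rm s-ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sff}{\mathrm{I\!I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{The stability index of an associative cone\\ bounds its density and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

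\maketitle

\begin{abstract}
We prove that an associative cone in $\R^7$ with smooth link and stability index $k$ has density at most $5k+17$, and we bound the genus of its link by a quadratic polynomial in the density. Thus, in each expected codimension, conical singularities of associative $3$-folds have only finitely many topological types. We also show that the Morse index of a closed $J$-holomorphic curve in $S^6$, of any genus, is at least its area divided by $20\pi$.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:Intro}

A basic question about a minimal surface in a round sphere is how much of its geometry is controlled by its Morse index. In high codimension, the known lower bounds for the index in terms of area come mainly from holomorphic methods, and concern $2$-spheres or, more generally, totally isotropic surfaces. We mention the works of Ejiri \cite{Ejiri83}, Montiel--Urbano \cite{MontUrb97}, Karpukhin \cite{Karpukhin21}, Madnick \cite{Madnick22}, and Ball--Madnick \cite{BM26a, BM26b}. For other surfaces, Riemann--Roch arguments typically lose a multiple of the genus, and so give nothing when the genus is large compared to the area.

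This paper concerns $J$-holomorphic curves in the nearly K\"ahler $6$-sphere, for which the question has a second meaning. These curves are the links of associative cones in $\R^7$, and hence model the conical singularities of associative $3$-folds in $\G_2$-manifolds. Joyce's proposal for counting associatives \cite{Joyce18} requires some control over all the singularities that can occur in generic families. To measure how often a given cone $C$ should occur, Bera \cite{Bera23} introduced its stability index $\sind(C)$, and showed that the deformation operator of an associative with one singularity modeled on $C$ has Fredholm index $-\sind(C)$. So, $\sind(C)$ is the expected codimension of the singularity. It is bounded below by the lower stability index $\sind_-(C)$, which counts small eigenvalues of a Dirac operator on the normal bundle of the link.

Estimates for these indices have been obtained for special classes of cones. Bera \cite{Bera23} gives lower bounds for special Lagrangian cones, for null-torsion links, and for links of genus one. Earlier, Haskins \cite{Haskins04} related the special Lagrangian stability index of a $T^2$-cone to its volume. Ball and Madnick \cite{BM26a} computed that the cone over the Bor{\r{u}}vka sphere has $\sind_-(C) = 30$. These results leave open whether cones of a fixed codimension can be arbitrarily complicated.

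We show that they cannot. For a closed surface $\Sigma$ in $S^6$, write
$$\Theta = \Theta(\Sigma) = \frac{\mathrm{Area}(\Sigma)}{4\pi},$$
which is the density of the cone over $\Sigma$ at its vertex. Our main result, proved in \S\ref{sec:Indices}, has no hypothesis on the genus, the torsion, or the symmetry of the link.

\begin{thm} \label{thm:Density}
Let $C \subset \R^7$ be an associative cone whose link is a closed embedded surface, possibly disconnected. Then its density satisfies
$$\Theta \leq 5\,\sind_-(C) + 17 \leq 5\,\sind(C) + 17.$$
\end{thm}

In \S\ref{sec:Genus}, we show that the density in turn controls the topology.

\begin{thm} \label{thm:Genus}
A closed connected embedded $J$-holomorphic curve in $S^6$ has genus
$$g \leq (\Theta - 1)(2\Theta - 1).$$
\end{thm}

This is an analogue of Castelnuovo's bound for algebraic curves. Doan and Walpuski \cite{DW21} obtained non-explicit genus bounds for almost complex structures satisfying a rigidity condition. We make no assumption of this kind. Together, the two theorems give the following finiteness statement.

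\begin{cor} \label{cor:Finite}
Fix an integer $k$, and consider the associative cones with closed embedded link and stability index at most $k$. Their links realize only finitely many diffeomorphism types, and every sequence of such links has a subsequence converging in the sense of Gromov.

In particular, along a generic path of co-closed $\G_2$-structures, each singularity of a conically singular associative $3$-fold has density at most $22$, and each component of its link has genus at most $903$.
\end{cor}

The proof of Theorem \ref{thm:Density} also answers the question with which we began.

\begin{thm} \label{thm:Morse}
Every closed immersed $J$-holomorphic curve $\Sigma$ in $S^6$ has Morse index
$$\Ind(\Sigma) \geq \frac{\mathrm{Area}(\Sigma)}{20\pi}.$$
\end{thm}

Theorems \ref{thm:Density} and \ref{thm:Morse} follow from an estimate that holds for every twisted Dirac operator on $\Sigma$, whatever the twisting bundle and its curvature. We prove it in \S\ref{sec:Spectrum}. Here $s_+ = \max(s,0)$.

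\begin{thm} \label{thm:Weyl}
Let $\Sigma$ be a closed immersed $J$-holomorphic curve in $S^6$, and let $D$ be a graded Dirac operator on a bundle $S \to \Sigma$ (Definition \ref{def:Dirac}), with eigenvalues $\mu_j$. For all $m > 0$ and $\Lambda > 0$,
$$\sum_j \frac{(\Lambda - \mu_j^2)_+}{\mu_j^2 + m^2} \;\geq\; \frac{\rk S}{2}\,(\Lambda - 1 - m^2)\, e^{-5/(4m)}\; \Theta.$$
In particular, for each $\Lambda > 1$, the number of eigenvalues with $\mu_j^2 < \Lambda$ is at least $c_\Lambda \rk(S)\,\Theta$, where $c_\Lambda > 0$ depends only on $\Lambda$.
\end{thm}

Eigenvalue bounds that are uniform in the twisting connection go back to Vafa and Witten \cite{VW84}. Their argument uses an auxiliary bundle of non-zero degree and controlled geometry, and since $H^2(S^6) = 0$, the ambient space supplies none. Instead, we commute the resolvent of $D$ with the coordinate functions of $\R^7$, in the spirit of the trace identities of Harrell and Stubbe \cite{HS97}. The new ingredient is a splitting of the Hilbert--Schmidt norm of these commutators by means of the cross product. It yields a monotonicity formula in the resolvent parameter, which carries Weyl's law from high energies down to the bottom of the spectrum.

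The linear growth in Theorems \ref{thm:Density} and \ref{thm:Morse} cannot be improved. Indeed, a union of $k$ pairwise transverse associative planes has $\Theta = k$ and $\sind_- = 4k-7$, and its link has Morse index $4k$. A single plane also shows that the threshold $\Lambda > 1$ is sharp. However, we do not expect our constants to be optimal, and they are too weak to classify the cones of stability index one. This suggests:

\begin{question}
Does every associative cone with smooth link satisfy $\sind_-(C) \geq 4\Theta - 7$?
\end{question}

By Theorem \ref{thm:Genus}, an affirmative answer would reduce that classification to links of area at most $8\pi$ and genus at most $3$.

\section{The Dirac operator of a $J$-holomorphic curve} \label{sec:Dirac}

\subsection{Background}

We identify $\R^7$ with the imaginary octonions, so that $uv = -\langle u,v\rangle + u \times v$, and set $\varphi(u,v,w) = \langle u \times v, w\rangle$. For $u \in \R^7$, left multiplication $L_u$ is a skew-symmetric map of $\Oc$, and
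\begin{equation} \label{eq:Clifford}
L_uL_v + L_vL_u = -2\langle u,v\rangle.
\end{equation}
Any orthonormal pair $u,v$ spans, together with $u \times v$, an associative $3$-plane $P$. The maps $L_w$ with $w \in P$ preserve the splitting $\Oc = (\R \oplus P) \oplus P^\perp$, and
\begin{equation} \label{eq:Assoc}
L_uL_v = L_{u\times v} \ \text{ on } \R \oplus P, \qquad L_uL_v = -L_{u \times v} \ \text{ on } P^\perp.
\end{equation}
See \cite{HL82} for these facts.

The almost complex structure of $S^6$ is $J_xv = x \times v$. Throughout, $\Sigma$ is a closed immersed $J$-holomorphic curve in $S^6$ with its induced metric, and is not assumed connected. We use the same letter $x = (x_1, \ldots, x_7)$ for a point of $\Sigma$ and for its position in $\R^7$. We let $(e_1, e_2 = Je_1)$ be a local orthonormal frame, so that $e_1 \times e_2 = x$. The curve $\Sigma$ is minimal, so $\Delta x = -2x$.

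Let $\widehat{\nabla} = \nabla + \frac12(\nabla J)J$ be the characteristic connection of $S^6$. On the normal bundle $N\Sigma$, consider the operators
$$D_\Sigma = \sum_i e_i \times \widehat{\nabla}^\perp_{e_i}, \qquad \mathcal{D} = JD_\Sigma.$$

\begin{defn}[\cite{Bera23}]
Suppose $\Sigma$ is embedded, let $C$ be its cone, and let $d_\lambda$ be the dimension of the $(\lambda+1)$-eigenspace of $\mathcal{D}$. The \emph{lower stability index} of $C$ is
$$\sind_-(C) = \tfrac12 d_{-1} + \sum_{\lambda \in (-1,1)} d_\lambda - 7.$$
The \emph{stability index} is $\sind(C) = \sind_-(C) + d_1 - \dim Z$, where $Z$ is the stratum of the moduli space of $J$-holomorphic curves containing $\Sigma$.
\end{defn}

We have $\dim Z \leq d_1$, and hence $\sind(C) \geq \sind_-(C)$. This is the only property of $\sind(C)$ needed for Theorem \ref{thm:Density}.

\begin{defn} \label{def:Dirac}
Let $S \to \Sigma$ be a Hermitian vector bundle of complex rank $\rk S$. A \emph{graded Dirac operator} on $S$ is a formally self-adjoint first-order differential operator $D$ with the following two properties.
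\begin{itemize}
\item For functions $h$, we have $[D,h] = c(\nabla h)$, where $c(v)^* = -c(v)$ and $c(v)^2 = -|v|^2$.
\item The operator $D$ anticommutes with the Hermitian involution $\gamma = i\,c(e_1)c(e_2)$.
\end{itemize}
\end{defn}

\subsection{The normal Dirac operator}

The following facts are standard. We include their short proofs in order to fix signs. Recall that the Morse index of $\Sigma$ is the number of negative eigenvalues of its Jacobi operator $\mathscr{J}$.

\begin{prop} \label{prop:Basic} ${}$
\begin{enumerate}[(a)]
\item The complexification of $\mathcal{D}$ is a graded Dirac operator of rank $4$, with $\gamma = -iJ$. In particular, the spectrum of $\mathcal{D}$ is symmetric about $0$.
\item For each constant vector $v \in \R^7$, the normal part $v^\perp$ satisfies $\mathcal{D}v^\perp = v^\perp$.
\item We have $\mathscr{J} = (\mathcal{D} - 2)(\mathcal{D}+1)$.
\end{enumerate}
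\end{prop}

\begin{proof}
For $u \colon \Sigma \to \Oc$, set $\mathcal{A}u = \sum_i L_xL_{e_i}\partial_iu$, where $\partial_i$ is the derivative along $e_i$. The coefficients $L_xL_{e_i}$ are skew-symmetric, with divergence $\sum_i L_{e_i}^2 + L_xL_{\Delta x} = 0$. So, $\mathcal{A}$ is formally self-adjoint. By (\ref{eq:Clifford}), we have $\mathcal{A}L_x = -2L_x - L_x\mathcal{A}$, which says that $\mathcal{A}+1$ anticommutes with $L_x$.

For a normal field $\nu$, write $\partial_i\nu = \nabla^\perp_{e_i}\nu - \sff_\nu e_i$. The shape operator $\sff_\nu$ is symmetric and trace-free, so $\sum_i L_{e_i}\sff_\nu e_i = 0$. Therefore $\mathcal{A}\nu = J\sum_i e_i \times \nabla^\perp_{e_i}\nu$. Since $\widehat{\nabla}^\perp_{e_i}\nu = \nabla^\perp_{e_i}\nu + \frac12 e_i \times J\nu$, it follows that
$$\mathcal{D} = \mathcal{A} + 1 \quad \text{on } \Gamma(N\Sigma).$$

(a) We have $c(v) = L_xL_v$, and (\ref{eq:Assoc}) gives $c(e_1)c(e_2) = L_{e_1}L_{e_2} = -J$ on $N\Sigma$. The other properties were established above.

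(b) Since $\mathcal{A}$ is formally self-adjoint and preserves $\Gamma(N\Sigma)$, it commutes with the projection onto $N\Sigma$. It also annihilates constants.

(c) Using (\ref{eq:Assoc}) and $\langle \sff_\nu e_1, J\sff_\nu e_2\rangle = \frac12|\sff_\nu|^2$, we find
$$|\mathcal{A}\nu|^2 = |d\nu|^2 - 2\langle \partial_1\nu, L_{e_1}L_{e_2}\partial_2\nu\rangle = |\nabla^\perp\nu|^2 - |\sff_\nu|^2 + 2\langle \partial_1\nu, L_x\partial_2\nu\rangle.$$
The exterior derivative of the $1$-form $\langle \nu, L_x\,d\nu\rangle$, evaluated on $(e_1,e_2)$, is
$$2\langle \partial_1\nu, L_x\partial_2\nu\rangle + \langle \nu, L_{e_1}\partial_2\nu - L_{e_2}\partial_1\nu\rangle = 2\langle \partial_1\nu, L_x\partial_2\nu\rangle + \langle \nu, \mathcal{A}\nu\rangle.$$
By Stokes' Theorem, $\int \langle (\mathcal{A}^2 + \mathcal{A} - 2)\nu, \nu\rangle = \int |\nabla^\perp\nu|^2 - |\sff_\nu|^2 - 2|\nu|^2$. The right side is the second variation of area.
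\end{proof}

In particular, letting $n(\Sigma)$ denote half the number of eigenvalues of $\mathcal{D}$ in $(-2,2)$, counted with multiplicity, we have
\begin{equation} \label{eq:Count}
\sind_-(C) = n(\Sigma) - 7, \qquad \Ind(\Sigma) \geq n(\Sigma).
\end{equation}

\section{Counting small eigenvalues} \label{sec:Spectrum}

In this section, we prove Theorem \ref{thm:Weyl}. Fix a graded Dirac operator $D$ on $S$, and an orthonormal basis of eigensections $D\psi_j = \mu_j\psi_j$. For $m > 0$, set
$$R = (D^2 + m^2)^{-1}, \qquad G = DR, \qquad \text{so that} \qquad (D \mp im)^{-1} = G \pm imR.$$
Then $R$ commutes with $\gamma$, while $G$ anticommutes with it. Their operator norms satisfy
\begin{equation} \label{eq:OpNorms}
\|G\|_{\mathrm{op}} \leq \frac{1}{2m}, \qquad \left\| m^2R - \tfrac12 \right\|_{\mathrm{op}} \leq \frac12.
\end{equation}
Both are pseudodifferential operators of order at most $-1$. Hence, their Schwartz kernels $K(x,y) \in \mathrm{Hom}(S_y,S_x)$ are integrable functions of size $O(1/\mathrm{dist}(x,y))$. Norms and inner products of operators without a subscript are the Hilbert--Schmidt ones.

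\subsection{Two seminorms}

Set $c_a = [D,x_a] = c(\nabla x_a)$ for $1 \leq a \leq 7$. We work with \emph{rows} $W = (W_1, \ldots, W_7)$ of operators on $L^2(S)$, viewed as maps $L^2(S)^7 \to L^2(S)$. An operator $K$ determines two rows,
$$\delta K = \big([x_a,K]\big)_a \qquad \text{and} \qquad cK = (c_aK)_a.$$
The kernel of $[x_a,K]$ is $(x_a - y_a)K(x,y)$.

Let $T$ be the multiplication operator on $L^2(S)^7$ given by
$$(Tu)_a = i\sum_{b,d}\varphi_{abd}\,x_d\,\gamma u_b.$$
It is pointwise Hermitian, with eigenvalues $0$ and $\pm 1$. So, we may set $Q_\pm = \left(\frac12(1 \pm T)\right)^{1/2}$ and define
$$\langle W,W'\rangle_\pm = \langle WQ_\pm, W'Q_\pm\rangle, \qquad \|W\|_\pm = \|WQ_\pm\|,$$
whenever the operators on the right are Hilbert--Schmidt. For Hilbert--Schmidt rows, we have
$$\langle W,W'\rangle = \langle W,W'\rangle_+ + \langle W,W'\rangle_-.$$
Moreover, because $Q_\pm$ acts on the right, $\|BW\|_\pm \leq \|B\|_{\mathrm{op}}\|W\|_\pm$ for every bounded operator $B$.

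The row $cG$ has order $-1$, and is not Hilbert--Schmidt. Nevertheless, one of its two seminorms is finite. The following lemma is the only step in the proof of Theorem \ref{thm:Weyl} that uses $J$-holomorphicity.

\begin{lem} \label{lem:Key}
We have
\begin{align*}
\|\delta G\|_+ = \|\delta G\|_- &= \|cG\|_+ < \infty, & \langle cG, \delta R\rangle_+ &= 0, \\
\|\delta R\|_+ = \|\delta R\|_- &= \|cR\|_- < \infty, & \langle cR, \delta G\rangle_- &= 0.
\end{align*}
\end{lem}

\begin{proof}
Write $t = \langle x,y\rangle$. In terms of kernels, $\langle W,W'\rangle_\pm$ is the integral over $(x,y) \in \Sigma \times \Sigma$ of
\begin{equation} \label{eq:Density}
\frac12\sum_a \langle W_a, W'_a\rangle \pm \frac{i}{2}\sum_{a,b,d}\varphi_{abd}\,y_d\,\langle W_a\gamma, W_b'\rangle,
\end{equation}
where $\langle A,B\rangle = \tr(AB^*)$. Let $K$ be $G$ or $R$. For $W = W' = \delta K$, the second sum vanishes by the skew-symmetry of $\varphi$. Since $|x-y|^2 = 2(1-t)$, we get
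\begin{equation} \label{eq:DeltaK}
\|\delta K\|_\pm^2 = \iint (1-t)\,|K(x,y)|^2,
\end{equation}
and the integrand is bounded.

Next, let $y^\top = \langle y,e_1\rangle e_1 + \langle y,e_2\rangle e_2$ be the projection of $y$ onto $T_x\Sigma$. We claim that the following identities hold on $S_x$:
\begin{align}
\sum_a c_a^*c_a &= 2, & i\sum_{a,b,d}\varphi_{abd}\,y_d\,c_b^*\gamma c_a &= -2t, \label{eq:Point1} \\
\sum_a (x_a - y_a)c_a &= -c(y^\top), & i\sum_{a,b,d}\varphi_{abd}\,(x_b - y_b)\,y_d\,\gamma c_a &= c(y^\top). \label{eq:Point2}
\end{align}
Those on the left follow from $\sum_a |\nabla x_a|^2 = 2$ and $\sum_a x_a\nabla x_a = 0$. For the second identity of (\ref{eq:Point1}), we use $c_b^*\gamma c_a = \gamma c_bc_a$ and $\varphi(e_1,e_2,y) = t$ to rewrite the left side as
$$it\,\gamma\big(c(e_2)c(e_1) - c(e_1)c(e_2)\big) = -2t\gamma^2 = -2t.$$
For the second identity of (\ref{eq:Point2}), the left side equals $i\sum_j \varphi(e_j,x,y)\,\gamma c(e_j)$. We then substitute
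$$\varphi(e_1,x,y) = -\langle y,e_2\rangle, \quad \varphi(e_2,x,y) = \langle y,e_1\rangle, \quad \gamma c(e_1) = ic(e_2), \quad \gamma c(e_2) = -ic(e_1).$$
This proves the claim.

Finally, note that $c_aG\gamma = \gamma c_aG$ and $c_aR\gamma = -\gamma c_aR$. So, both for $W = cG$ with the sign $+$, and for $W = cR$ with the sign $-$, the expression (\ref{eq:Density}) becomes
$$\frac12\sum_a \langle c_aK, W_a'\rangle + \frac{i}{2}\sum_{a,b,d}\varphi_{abd}\,y_d\,\langle \gamma c_aK, W_b'\rangle.$$
If $W' = cK$, then by (\ref{eq:Point1}) this equals $(1-t)|K|^2$, in agreement with (\ref{eq:DeltaK}). If $W' = \delta K'$, then by (\ref{eq:Point2}) it vanishes identically.
\end{proof}

From now on, we abbreviate
$$p = \|\delta G\|_\pm = \|cG\|_+, \qquad q = \|\delta R\|_\pm = \|cR\|_-.$$

\subsection{A monotonicity formula}

The quantity that we shall track is
$$F(m) = \sum_a \left\| \left[x_a, (D-im)^{-1}\right] \right\|^2.$$
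To express it in terms of the spectrum, set
$$r_j = \frac{1}{\mu_j^2 + m^2}, \qquad w_{jk} = \sum_a \left|\langle c_a\psi_k, \psi_j\rangle\right|^2.$$
Then $w_{jk} = w_{kj}$, and $\sum_k w_{jk} = 2$ by (\ref{eq:Point1}). The resolvent identity reads
\begin{equation} \label{eq:Resolvent}
[x_a, G \pm imR] = (G \pm imR)\,c_a\,(G \pm imR).
\end{equation}
We apply the adjoint of each side to $\psi_j$, take squared norms, and average over the two signs. By the parallelogram law, this gives
\begin{equation} \label{eq:RowSum}
\|(\delta G)^*\psi_j\|^2 + m^2\|(\delta R)^*\psi_j\|^2 = \sum_k w_{jk}r_jr_k \leq \frac{2r_j}{m^2}.
\end{equation}
Summing over $j$, we obtain
\begin{equation} \label{eq:F}
F(m) = \sum_{j,k} w_{jk}r_jr_k = \|\delta G\|^2 + m^2\|\delta R\|^2 = 2(p^2 + m^2q^2).
\end{equation}

\begin{lem} \label{lem:Limit}
As $m \to \infty$, we have $m^2F(m) \to 2\rk(S)\,\Theta$.
\end{lem}

\begin{proof}
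By Weyl's law, the number of eigenvalues with $\mu_j^2 \leq \Lambda$ is asymptotic to $\rk(S)\,\Theta\Lambda$. Hence $m^2\tr R^2 \to \rk(S)\,\Theta$. On the other hand,
$$2\tr R^2 - F(m) = \frac12\sum_{j,k}w_{jk}(r_j - r_k)^2 = \frac12\sum_a \|[c_a,R]\|^2.$$
Now $[c_a,R] = R\,[D^2,c_a]\,R$, and $[D^2,c_a]$ has order one because the principal symbol of $D^2$ is scalar. Therefore $\|[c_a,R]\| \leq \|R\|\,\|[D^2,c_a]R\|_{\mathrm{op}} = O(m^{-2})$, and the lemma follows.
\end{proof}

The rate of convergence in Lemma \ref{lem:Limit} depends on the curvature of $\Sigma$ and of $S$. The next result does not.

\begin{prop} \label{prop:Monotone}
The function $e^{5/(4m)}\,m^2F(m)$ is non-increasing on $(0,\infty)$. Consequently,
$$m^2F(m) \geq 2\rk(S)\,\Theta\, e^{-5/(4m)} \quad \text{for all } m > 0.$$
\end{prop}

\begin{proof}
Consider the Hilbert--Schmidt rows $X = m^2R\,(cR)$ and $Y = G\,(cG)$. By (\ref{eq:Resolvent}), we have $\delta G = Y - X$. Differentiating (\ref{eq:F}) term by term gives
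$$\frac{d}{dm}\left(m^2F\right) = 2m\sum_{j,k}w_{jk}\left(\mu_j^2\mu_k^2 - m^4\right)r_j^2r_k^2 = 2m\left(\|Y\|^2 - \|X\|^2\right).$$
Now $\|Y\|^2 - \|X\|^2 = \mathrm{Re}\langle X+Y, \delta G\rangle$, and we split this inner product into its two parts. In the $+$ part we write $X+Y = 2Y - \delta G$, and in the $-$ part we write $X+Y = 2X + \delta G$. Since $\|\delta G\|_+ = \|\delta G\|_-$, the result is
$$\|Y\|^2 - \|X\|^2 = 2\,\mathrm{Re}\langle Y, \delta G\rangle_+ + 2\,\mathrm{Re}\langle X, \delta G\rangle_-.$$
By Lemma \ref{lem:Key} and (\ref{eq:OpNorms}),
\begin{align*}
\left|\langle Y,\delta G\rangle_+\right| &\leq \|G\|_{\mathrm{op}}\,\|cG\|_+\|\delta G\|_+ \leq \frac{p^2}{2m}, \\
\left|\langle X,\delta G\rangle_-\right| &= \left|\left\langle \left(m^2R - \tfrac12\right)cR,\ \delta G\right\rangle_-\right| \leq \frac{pq}{2}.
\end{align*}
Thus, using $mpq \leq \frac14p^2 + m^2q^2$ and (\ref{eq:F}), we find
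$$\frac{d}{dm}\left(m^2F\right) \leq 2\left(p^2 + mpq\right) \leq \frac54F = \frac{5}{4m^2}\left(m^2F\right).$$
This proves the monotonicity, and the lower bound then follows from Lemma \ref{lem:Limit}.
\end{proof}

\subsection{The eigenvalue estimate}

It remains to show that a definite fraction of $F(m)$ comes from small eigenvalues.

\begin{prop} \label{prop:Low}
For all $m > 0$ and $\Lambda > 0$,
$$(\Lambda - 1 - m^2)\,m^2F(m) \leq 4\sum_j \frac{(\Lambda - \mu_j^2)_+}{\mu_j^2 + m^2}.$$
\end{prop}

\begin{proof}
From $DG = 1 - m^2R$ and $DR = G$, we obtain
$$D\,\delta G = cG - m^2\,\delta R, \qquad D\,\delta R = cR + \delta G.$$
By Lemma \ref{lem:Key}, the first sum is orthogonal for $\langle\cdot,\cdot\rangle_+$, and the second is orthogonal for $\langle\cdot,\cdot\rangle_-$. Hence
\begin{equation} \label{eq:Energy}
\|D\,\delta G\|_+^2 + m^2\|D\,\delta R\|_-^2 = (p^2 + m^4q^2) + m^2(q^2 + p^2) = (1+m^2)\,\frac{F}{2}.
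\end{equation}
Define non-negative numbers
$$\tau_j = \left\|Q_+(\delta G)^*\psi_j\right\|^2 + m^2\left\|Q_-(\delta R)^*\psi_j\right\|^2.$$
Then $\sum_j \tau_j = F/2$ by (\ref{eq:F}), while (\ref{eq:Energy}) says that $\sum_j \mu_j^2\tau_j = (1+m^2)F/2$. Therefore,
$$(\Lambda - 1 - m^2)\,\frac{F}{2} = \sum_j (\Lambda - \mu_j^2)\,\tau_j \leq \sum_j (\Lambda - \mu_j^2)_+\,\tau_j.$$
Finally, $\|Q_\pm\|_{\mathrm{op}} \leq 1$, so (\ref{eq:RowSum}) gives $\tau_j \leq 2r_j/m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Weyl}]
The inequality is trivial if $\Lambda \leq 1 + m^2$. Otherwise, it follows from Propositions \ref{prop:Monotone} and \ref{prop:Low}. For the last assertion, take $m^2 = \frac12(\Lambda - 1)$, and note that each term of the sum is at most $\Lambda/m^2$.
\end{proof}

\section{The genus bound} \label{sec:Genus}

In this section, we prove Theorem \ref{thm:Genus}. We follow the classical strategy of bounding the genus through the self-intersection of the diagonal in $\Sigma \times \Sigma$. In place of an ample divisor, we use the chordal distance of $S^6$.

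Assume that $\Sigma$ is connected and embedded, and let $E \subset \Sigma \times \Sigma$ be the diagonal. Set
$$t = \langle x,y\rangle, \qquad u = 1 - t = \tfrac12|x-y|^2,$$
so that $u$ vanishes exactly on $E$. Let $(e_1,e_2)$ and $(f_1,f_2)$ be oriented orthonormal frames at $x$ and $y$, and put $e = e_1 - ie_2$ and $f = f_1 - if_2$. We extend $\langle\cdot,\cdot\rangle$ complex-bilinearly. Away from $E$, write the complex Hessian of $\log u$ in the frame $(e,f)$ as
$$\begin{bmatrix} \alpha - 1 & h \\ \overline{h} & \beta - 1 \end{bmatrix}.$$
That is, $\alpha = 1 + \Delta_x\log u$, $\ \beta = 1 + \Delta_y\log u$, and $h = \partial_e\partial_{\overline{f}}\log u$.

\begin{lem} \label{lem:Hessian}
For $x \neq \pm y$, we have $\alpha \geq 0$ and $\alpha\beta - |h|^2 \geq -\alpha$.
\end{lem}

\begin{proof}
Let $P$ be the associative plane spanned by $x$, $y$ and $x \times y$. Write $v = v' + v''$ for the splitting $\R^7 = P \oplus P^\perp$, which is preserved by cross product with $x$ and with $y$. Set $a = |e_1''|^2$ and $b = |f_1''|^2$. These lie in $[0,1]$, and $|e''|^2 = 2a$, $|f''|^2 = 2b$.

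The vector $y - tx$ has squared length $1-t^2$, and lies in the $2$-plane $P \cap x^\perp$. The vectors $e_1'$ and $e_2' = J_xe_1'$ of that plane are orthogonal, of squared length $1-a$. So, $|\nabla_xt|^2 = (1-t^2)(1-a)$. Since $\Delta_xt = -2t$, we get
$$\alpha = 1 + \frac{2t}{u} - \frac{|\nabla_xt|^2}{u^2} = \frac{(1+t)a}{u}, \qquad \text{and similarly} \qquad \beta = \frac{(1+t)b}{u}.$$

Next, let $\rho$ be the reflection of $\R^7$ in the hyperplane orthogonal to $x-y$. Then
$$h = -\frac{\langle e,\overline{f}\rangle}{u} - \frac{\langle e,y\rangle\langle x,\overline{f}\rangle}{u^2} = -\frac{\langle \rho e, \overline{f}\rangle}{u}.$$
The map $\rho$ fixes $P^\perp$, sends $x$ to $y$, and reverses the orientation of $P$. Hence $\rho J_x = -J_y\rho$ on $P \cap x^\perp$. So, $\rho e'$ and $\overline{f'}$ both lie in the $(-i)$-eigenspace of $J_y$. That eigenspace is isotropic, and therefore $uh = -\langle e'', \overline{f''}\rangle$.

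On $P^\perp$, we have $J_xJ_y + J_yJ_x = -2t$ by (\ref{eq:Clifford}). Since $J_xe'' = ie''$, the projection of $e''$ onto the $i$-eigenspace of $J_y$ has squared length $\frac12(1+t)|e''|^2$. As $f''$ lies in this eigenspace, the Cauchy--Schwarz inequality gives $u^2|h|^2 \leq 2(1+t)ab$. We conclude that
$$\alpha\beta - |h|^2 \geq \frac{(1+t)(t-1)\,ab}{u^2} = -\alpha b \geq -\alpha. \qedhere$$
\end{proof}

\begin{lem} \label{lem:Diagonal}
Let $z$ and $w$ be the values of a local holomorphic coordinate at $x$ and $y$. Then $\log(u/|z-w|^2)$ extends across $E$ as a function of class $C^{1,1}$.
\end{lem}

\begin{proof}
Use the coordinates $\xi = \frac12(z+w)$ and $\zeta = z-w$. The difference $x - y \in \R^7$ is smooth, and is odd in $\zeta$. Since the embedding is conformal, $u = \kappa(\xi)|\zeta|^2 + \sigma(\xi,\zeta)$, where $\kappa$ is smooth and positive, and $\sigma$ is smooth and vanishes to fourth order along $\zeta = 0$. Thus $\sigma/|\zeta|^2$ is $C^1$, with bounded second derivatives.
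\end{proof}

For each fixed $y \in \Sigma$, Lemma \ref{lem:Diagonal} shows that $\Delta_x\log u = \alpha - 1 + 4\pi\delta_y$ as distributions, where $\delta_y$ is the Dirac mass at $y$. Integrating in $x$ recovers a form of the Li--Yau identity \cite{LY82}:
\begin{equation} \label{eq:LiYau}
\int_\Sigma \alpha(x,y)\,dA_x = 4\pi(\Theta - 1).
\end{equation}
In particular, $\Theta \geq 1$.

\begin{proof}[Proof of Theorem \ref{thm:Genus}]
On the complement of $E$, define a closed real $(1,1)$-form
$$\Omega = \frac{i}{2\pi}\partial\overline{\partial}\log u + \frac{1}{4\pi}\left(dA_x + dA_y\right).$$
Let $s$ be a holomorphic section of $\mathcal{O}(E)$ with divisor $E$, and choose a smooth Hermitian metric on $\mathcal{O}(E)$. By Lemma \ref{lem:Diagonal}, the function $\phi = \log(u/|s|^2)$ is $C^{1,1}$ on all of $\Sigma \times \Sigma$. By the Poincar\'e--Lelong formula, $\Omega = \Omega_0 + \frac{i}{2\pi}\partial\overline{\partial}\phi$ away from $E$, where $\Omega_0$ is a smooth closed form in the class
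$$[\Omega_0] = \Theta\,(\Sigma_1 + \Sigma_2) - E,$$
and $\Sigma_1, \Sigma_2$ are the classes of the two factors. Approximating $\phi$ by smooth functions in $W^{2,2}$ shows that $\int \Omega \wedge \Omega = [\Omega_0]^2$. Since $\Sigma_i^2 = 0$, $\ \Sigma_1 \cdot \Sigma_2 = \Sigma_i \cdot E = 1$, and $E^2 = 2-2g$, we get
$$\int_{\Sigma\times\Sigma}\Omega \wedge \Omega = 2\Theta^2 - 4\Theta + 2 - 2g.$$
On the other hand, the set $\{x = \pm y\}$ has measure zero, so Lemma \ref{lem:Hessian} and (\ref{eq:LiYau}) give
$$\int_{\Sigma\times\Sigma}\Omega\wedge\Omega = \frac{2}{(4\pi)^2}\iint\left(\alpha\beta - |h|^2\right) \geq -\frac{2}{(4\pi)^2}\iint \alpha = -2\Theta(\Theta - 1).$$
Therefore $g \leq 2\Theta^2 - 3\Theta + 1 = (\Theta-1)(2\Theta-1)$.
\end{proof}

\section{The stability index and the Morse index} \label{sec:Indices}

We now apply Theorem \ref{thm:Weyl} to the operator $\mathcal{D}$, which has rank $4$ by Proposition \ref{prop:Basic}(a). Take $\Lambda = 4$ and $m^2 = 2$. Since $e^{5/(4\sqrt2)} = 2.420\ldots < \frac{17}{7}$, we obtain
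\begin{equation} \label{eq:Applied}
\sum_{|\mu_j| < 2}\frac{4 - \mu_j^2}{2 + \mu_j^2} \geq \frac{14}{17}\,\Theta.
\end{equation}
The sum has $2n(\Sigma)$ terms. Each is at most $2$, and those with $\mu_j = \pm 1$ are equal to $1$.

\begin{proof}[Proof of Theorem \ref{thm:Morse}]
By (\ref{eq:Applied}), we have $n(\Sigma) \geq \frac{7}{34}\Theta \geq \frac15\Theta$. Now use (\ref{eq:Count}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Density}]
Let $\Sigma$ be the link of $C$, and let $k = \sind_-(C)$. If $C$ is a plane, then $\Theta = 1$, and Proposition \ref{prop:Basic}(b) gives $n(\Sigma) \geq 4$. So $k \geq -3$, and the inequality holds.

Suppose that $C$ is not a plane. We claim that $v \mapsto v^\perp$ is injective on $\R^7$. If $v^\perp \equiv 0$ for a unit vector $v$, then $v$ is everywhere tangent to $C \setminus \{0\}$. Thus $C$ contains the line $x + \R v$ for each $x \in C \setminus \R v$, and being closed, $C$ is invariant under translation along $v$. Then $v \in C$, and $C$ equals its own tangent cone at $v$. Since $C$ is smooth at $v$, it is a plane, contrary to assumption.

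By Proposition \ref{prop:Basic}, each of the eigenvalues $\pm 1$ therefore has multiplicity at least $7$. By (\ref{eq:Count}), the sum in (\ref{eq:Applied}) has $14 + 2k$ terms. Hence $k \geq 0$, and the sum is at most $14 + 4k$. We conclude that
$$\Theta \leq \tfrac{17}{14}(14 + 4k) \leq 17 + 5k. \qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Finite}]
By Theorem \ref{thm:Density}, the links have $\Theta \leq 5k+17$. Each component has area at least $4\pi$ by (\ref{eq:LiYau}), so there are at most $5k+17$ components. By Theorem \ref{thm:Genus}, each has genus at most $(5k+16)(10k+33)$. So, only finitely many diffeomorphism types occur.

Gromov's compactness theorem \cite{Gromov85} states that a sequence of closed pseudoholomorphic curves of bounded area and genus in a compact almost Hermitian manifold has a subsequence converging to a cusp curve. We apply it to each component.

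Finally, Bera \cite{Bera23} proves that along a generic path of co-closed $\G_2$-structures, no conically singular associative has a singularity modeled on a cone of stability index greater than $1$. Taking $k = 1$ above gives the last assertion.
\end{proof}

\begin{rmk}
The converse bounds also hold. Ejiri and Micallef \cite{EM08} show that the Morse index of a closed oriented minimal surface of genus $g$ in a fixed compact manifold is at most a constant multiple of $\mathrm{Area} + g$. So, by Theorem \ref{thm:Genus} and (\ref{eq:Count}), there is a constant $C_0$ such that every closed embedded $J$-holomorphic curve in $S^6$ satisfies
$$\tfrac15\,\Theta \;\leq\; \sind_-(C) + 7 \;\leq\; \Ind(\Sigma) \;\leq\; C_0\,\Theta^2.$$
In other words, a bound on any one of the area, the lower stability index, and the Morse index gives a bound on the other two and on the genus.
\end{rmk}

\end{document}
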